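\documentclass[final,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\SB}{\mathit{SB}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{A Save-or-Bump Shift Rule for De Bruijn Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knuth asked when there is a $k$-ary De Bruijn sequence of order $n$ in which every letter either repeats the letter $n$ places before it or exceeds it by one modulo $k$. Li showed that there is none if $k\equiv3\pmod4$ and $n$ is even. This is proved to be the only obstruction, over every finite alphabet, for all orders above an absolute constant.
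\end{abstract}

\begin{keyword}
De Bruijn sequence \sep shift rule \sep necklace \sep Hamiltonian cycle
\MSC[2010] 94A55 \sep 05C45 \sep 05C38
\end{keyword}
\end{frontmatter}

\section{Introduction}

A cyclic sequence $\nu_0\nu_1\dots\nu_{k^n-1}$ over $[k]=\{0,\dots,k-1\}$ is a De Bruijn sequence of order $n$ if every word of length $n$ occurs in it once. We call it a \emph{save-or-bump} sequence if $\nu_{i+n}\in\{\nu_i,\nu_i+1\}$ for all $i$, with letters added modulo $k$. These sequences are the Hamiltonian cycles of Knuth's shift-and-save-or-bump digraph $\SB(k,n)$, which has vertex set $[k]^n$ and arcs $\sigma w\to w\sigma$ and $\sigma w\to w(\sigma+1)$. For $k=2$ this is the De Bruijn digraph. For larger $k$ only two of the $k$ arcs leaving each word survive, and Knuth \cite{Knu} poses the existence of Hamiltonian cycles as a problem.

Li \cite{Li26} recently showed, by computing the sign of a permutation, that $\SB(k,n)$ is not Hamiltonian when $k\equiv3\pmod4$ and $n$ is even. In the other direction, we know of no earlier proof, for any $k\geq3$, that $\SB(k,n)$ is Hamiltonian for infinitely many $n$. The known $k$-ary shift rules, such as \cite{Amr19,GSWW20,SWW17}, are not confined to saving and bumping. The classical method of joining cycles two at a time (see \cite{Fre82}) is not directly available either. Bumping one word forces us to bump $k-1$ others, and this may split cycles as well as join them.

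Our starting point is the shift rule of Amram, Ashlagi, Rubin, Svoray, Schwartz and Weiss \cite{Amr19}, which extends the binary rule of Fredricksen \cite{Fre72}. It distinguishes one word in each necklace, the \emph{head}, and leaves the necklace there by raising a letter, so that all necklaces are led towards $(k-1)^n$. Two of its three cases are a save and a bump. The remaining case is a bump when $k=2$. We therefore color the alphabet with two colors, so that a bump always raises the lower color, and apply a binary head rule to the colors. This does not give a single cycle, but it drives all cycles through one place, where they can be joined.

We prove that there is an absolute constant $n_0$ such that, for every $n\geq n_0$ and every $k\geq2$, the digraph $\SB(k,n)$ is Hamiltonian unless $k\equiv3\pmod4$ and $n$ is even. In the excluded case it has a Hamiltonian path. This answers Knuth's question for all alphabets at once, for all but finitely many orders. The orders below $n_0$ are not settled here.

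Section~\ref{sec:prelim} fixes notation and recalls Li's obstruction. Section~\ref{sec:shift} states the theorem and analyzes the head rule. Section~\ref{sec:narrow} leads the cycles into a small set of words, Section~\ref{sec:join} joins them there, and Section~\ref{sec:discuss} describes what remains open.

\section{Preliminaries}
\label{sec:prelim}

Positions in a word $x=x_0\dots x_{n-1}$ are taken modulo $n$, and $x_K$ is the restriction of $x$ to a set $K$ of positions. Let $\cR(x)=x_1\dots x_{n-1}x_0$, and write $\st{x,i}=\cR^i(x)$. The orbits of $\cR$ are the \emph{necklaces}, and $Z_k(n)$ is their number. A necklace is \emph{primitive} if it has $n$ elements.

A \emph{line} is a word $w\in[k]^{n-1}$. Every set $S$ of lines defines a permutation of $[k]^n$,
\[
\nxt_S(\sigma w)=\begin{cases}w(\sigma+1)&\text{if }w\in S,\\ w\sigma&\text{otherwise.}\end{cases}
\]
The line \emph{through $x$ in direction $i$} is $x_{i+1}\dots x_{i-1}$. Thus $\nxt_S$ takes $\st{x,i}$ to $\st{x',i+1}$, where $x'$ is $x$ with $x_i$ bumped if this line is in $S$, and $x'=x$ otherwise. A cycle \emph{visits} $x$ if it contains a rotation of $x$.

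\begin{lemma}[Li \cite{Li26}]
\label{lem:parity}
Every cycle cover of $\SB(k,n)$ has the form $\nxt_S$. If $k$ is odd, the number of its cycles is even exactly when $k\equiv3\pmod4$ and $n$ is even.
\end{lemma}
\begin{proof}
If $\sigma w$ is bumped then $(\sigma+1)w$ cannot be saved, which gives the first claim. Let $k$ be odd. Then $\nxt_S$ differs from $\cR$ by a product of $k$-cycles, which is even, so its number of cycles has the parity of $Z_k(n)$. This is also the parity of the number of necklaces fixed by reversal. Averaging the number of fixed words over the $n$ reflections, that number is $k^{(n+1)/2}$ for odd $n$, and $k^{n/2}(k+1)/2$ for even $n$.
\end{proof}

Permutations are composed from right to left. Composing a permutation with a transposition $(a\ b)$ joins the cycles of $a$ and $b$ if they differ. Otherwise it splits their cycle into one containing $a$ and one containing $b$. Hence transpositions that form a tree on a set of cycles join all of them, in any order.

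Let $\omega=e^{2\pi\sqrt{-1}/n}$. If a binary word with zero set $Z$ is not primitive, then
\begin{equation}
\label{eq:roots}
\sum_{z\in Z}\omega^z=0 .
\end{equation}
(Such sums were used for necklaces by Mykkeltveit \cite{Myk72}.) So in any binary word there is at most one zero, and at most one one, whose complementation gives a non-primitive word.

The \emph{counter} on a set $K$ of positions consists of the lines in directions $i\in K$ through words having $x_{i'}=0$ for all $i'\in K$ with $i'<i$. We read $x_K$ as a number in base $k$, least significant letter first, and call it the \emph{time}. A \emph{round} is one pass through all $n$ directions. A round that meets $K$ in increasing order adds $1$ to the time, modulo $k^{|K|}$. The letters in $K$ at any given moment of the round determine its starting time. We can therefore add lines, in directions outside $K$, that act only in rounds with a prescribed starting time.

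\section{Shift-Rule Construction}
\label{sec:shift}

Our goal is the following theorem.

\begin{theorem}
\label{th:main}
There is a constant $n_0$ such that the following holds for all $n\geq n_0$ and $k\geq2$. If $k\not\equiv3\pmod4$ or $n$ is odd, then $\SB(k,n)$ has a Hamiltonian cycle. Otherwise it has a Hamiltonian path and no Hamiltonian cycle.
\end{theorem}

\begin{example}
For $k=n=3$ and $S=\{00,01,11,21,22\}$, the rule $\nxt_S$ has one cycle. It generates the save-or-bump sequence
\[000111212220221021101201002.\]
\end{example}

From now on $k\geq3$, and $n$ exceeds an absolute constant. We build $S$ gradually. At each stage its lines pass only through words of some union of necklaces, the current \emph{region}. A \emph{target} is a set of words that meets every cycle of $\nxt_S$ in the region. We enlarge the region and move the target until the region is all of $[k]^n$.

Call the letters in $L=\{0,2,\dots,2\lfloor k/2\rfloor-2\}$ \emph{low}, and those in $H=[k]\setminus L$ \emph{high}. Bumping a low letter always gives a high one. Bumping a high letter gives a low one, except for the letter $k-2$ when $k$ is odd. The \emph{pattern} $\chi(x)$ is obtained by writing $0$ for each low letter and $1$ for each high letter. Put $\|\sigma\|=\min(\sigma,k-\sigma)$.

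Some binary necklaces must be reserved for later use.

\begin{definition}
\label{def:adm}
A set $\Gamma$ of binary necklaces, each with at least two zeros, is \emph{admissible} if it contains the four necklaces with exactly two zeros at distance $10$, $11$, $12$ or $13$, and if every necklace outside $\Gamma$ with at least two zeros has a zero whose raising to $1$ gives a primitive necklace outside $\Gamma$.
\end{definition}

Fix an admissible $\Gamma$. For a necklace $N\notin\Gamma$ with at least two zeros, take the last zero as in Definition~\ref{def:adm} in the lexicographically least word of $N$. The \emph{head} of $N$ is the rotation $u0$ ending in this zero, and the \emph{parent} of $N$ is the necklace of $u1$. The necklace $N_1$ with a single zero has head $1^{n-1}0$ and parent $1^n$. Without the restriction on the zero, these would be the binary heads of \cite{Amr19}.

We obtain a tree on the necklaces outside $\Gamma$, rooted at $1^n$. Its non-primitive necklaces other than the root are leaves. By \eqref{eq:roots}, each necklace has at most one non-primitive child. Working upwards from the leaves, call a necklace with at least two zeros a \emph{center} if it has a child that is not a center.

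\begin{definition}
Let $\rho_z=20(n+1-z)$. The set $S_0$ consists of the lines $w$ such that $\chi(w)0$ is the head of a necklace $N$, and either $N$ is not a center, or $w$ contains a high letter $\sigma$ with $\|\sigma\|\leq\rho_z$, where $z$ is the number of zeros of $N$. Lines of the second kind are \emph{gates}.
\end{definition}

Our first region consists of the words whose patterns are outside $\Gamma$. A \emph{marker} is a pair $(j,\sigma)$ with $1\leq j<n$, $\sigma\in H$ and $\|\sigma\|\leq\rho_1$. A word \emph{carries} it if $x_j=\sigma$. There are at most $41n^2$ markers, however large $k$ is. Obtaining a bound independent of $k$ is the purpose of the gates.

\begin{lemma}
\label{lem:heads}
Every cycle of $\nxt_{S_0}$ in the first region contains a word $\st{x,10}$ such that $\chi(x)=01^{n-1}$ and $x$ carries a marker.
\end{lemma}

\begin{proof}
Regard the $n$ letters as tokens. A step moves the first token to the end, and may add $1$ to it. It takes the pattern $bu$ to $ub$, except that it may take it to $u(1-b)$ when $u0$ is a head. Thus the necklace of the pattern walks along the tree. From the pattern $0u$, where $u0$ is a head, the walk ascends whenever the line is in $S_0$. If it descends from the pattern $1u$, it can return only by a step from $0u$ to $u1$. Hence, as long as it does not ascend from $N$, its visits to $N$ run through the rotations of $N$ in order.

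Let $N$ be primitive with $z$ zeros. Consider a stretch of one pass through the rotations of $N$ that uses no gate and visits no non-primitive necklace. Every descent in it goes to a child that is not a center, and all children of that child are centers. The walk therefore returns when the same token is next in front, and this token has advanced to the next high letter. So each token gains at most $2$, and the tokens at the zeros of $N$ do not change. Since $\rho_{z+1}+2\leq\rho_z$, we have:

\begin{itemize}
\item[$(*)$] If such a stretch separates a step on a gate below $N$ from a word with pattern in $N$, in either order, then that word has a high letter $\sigma$ with $\|\sigma\|\leq\rho_z$.
\end{itemize}

Fix a cycle, and let $N$ be the necklace closest to the root that it visits. Suppose that $N$ has $z\geq2$ zeros, and let $u0$ be its head. The cycle contains words with pattern $0u$, which we call \emph{checkpoints}, and it never ascends from them. So $N$ is a center, hence primitive, and no checkpoint has a high letter with $\|\sigma\|\leq\rho_z$.

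Between consecutive checkpoints there is at most one visit to a non-primitive child of $N$. If a gate is used between them, then either the first use precedes any such visit, or the last use follows it. Both contradict $(*)$. Hence the cycle uses no gate.

If $N$ has no non-primitive child, take a child that is not a center. The token in its direction advances to the next high letter in every pass, so it equals $1$ at some checkpoint, a contradiction. Otherwise $N$ has a child of period $p<n$, obtained by lowering position $i$ of $0u$. The letter in position $i$ of a checkpoint is not a high $k-2$, so this child is entered in every pass. Each visit permutes the tokens in the positions $i+p\Z$ cyclically. It adds $1$ to the token leaving position $i$ and to the token arriving there, and nothing else changes these tokens. A token thus returns to position $i$ with its value increased by $2$. At some checkpoint the high letter in position $i$ has $\|\sigma\|\leq1$, again a contradiction.

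The cycle therefore visits $N_1$ or $1^n$. At $1^n$ every step is a bump, so it visits $N_1$ in any case. Now call its words $\st{x,10}$ with $\chi(x)=01^{n-1}$ checkpoints, and suppose that no such $x$ carries a marker. By the choice of heads, the primitive children of $N_1$ lie in directions $0<i<n/2$. The non-primitive child, for even $n$, lies in direction $n/2$, and the root lies in direction $0$. Thus $(*)$, applied to a gate step nearest to a checkpoint in the same pass, shows that no gate is used.

Each token then gains at most $10$ between checkpoints, and one that is high at a checkpoint does not reach $k-2$ before the next. Consequently the low token of a checkpoint is high at the next one, where it stands in position $n-1$ if $n$ is odd, and $n/2-1$ if $n$ is even. As we run around the cycle repeatedly, some token is bumped infinitely often. It satisfies $\|\sigma\|\leq20$ at two consecutive checkpoints, and it is high at one of them. This gives a marker, a contradiction.
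\end{proof}

\section{Narrowing the Target}
\label{sec:narrow}

Lemma~\ref{lem:heads} gives a target in which, up to few choices, one letter is known. We now raise the number of known letters to six.

For disjoint sets of positions $P$ and $F$, the \emph{slab} $\Sigma(P,F)$ consists of the words that are low on $P$, arbitrary on $F$, and high elsewhere. Write $\Sigma(P)=\Sigma(P,\emptyset)$. We shall use $\Sigma(\{0\})$ and a family of slabs outside the first region. Lemma~\ref{lem:layout} will show that they are disjoint, and that the words $\st{x,i}$, with $x$ in these slabs and $i\in\Z_n$, are distinct. We assume this until then.

The following setting is common to Lemmas~\ref{lem:taps}, \ref{lem:plain} and~\ref{lem:narrow}. We have a set $X\subseteq\Sigma(P)$ in the region, and positions $q<q'$ outside $P$. The set $X$ is closed under replacing $x_q$ and $x_{q'}$ by high letters, and no line of $S$ passes through $X$ in a direction in $[q,q']$. The words $\st{x,q}$ with $x\in X$ are the \emph{entries}. The lines through $X$ in directions $q$ and $q'$ are the \emph{taps}. The words obtained from $X$ by making one of $x_q,x_{q'}$ low are the \emph{side words}, and they lie outside the region.

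\begin{lemma}
\label{lem:taps}
Some of the taps can be added to $S$ so that every cycle visiting no side word is a cycle of the old rule and contains no entry.
\end{lemma}

\begin{proof}
Split $X$ into copies of $H^2$, in which only $(x_q,x_{q'})$ varies. Different copies have different taps, so we may treat them one at a time and assume $X=H^2$. A cycle without entries or side words meets no tap, and so is an old cycle. It remains to ensure that every cycle with an entry visits a side word.

Let $g$ be the permutation of $H^2$ such that, under the old rule, the first entry after $\st{x,q'+1}$ is $\st{g(x),q}$. A choice of taps defines a partial injection $\delta$, where $\delta(x)=x'$ if $\st{x,q}$ leads to $\st{x',q'+1}$ without visiting a side word. We need $g\delta$ to have no cycle.

If $k$ is even, add all taps, so that $\delta$ is empty. If $k$ is odd, put $\alpha=k-2$ and $\beta=k-1$. With all taps added, the only value of $\delta$ is $\delta(\alpha,\alpha)=(\beta,\beta)$. This suffices unless $g(\beta,\beta)=(\alpha,\alpha)$.

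In that case add instead the taps in direction $q$ with $x_{q'}\neq\alpha$, and the tap in direction $q'$ with $x_q=\beta$. Every $(a,b)$ with $b\neq\alpha$ now reaches a side word. We have $\delta(\beta,\alpha)=(\beta,\beta)$, which closes no cycle since $g(\beta,\beta)\neq(\beta,\alpha)$. For each $a\neq\beta$, the tap in direction $q'$ with $x_q=a$ lets us choose between $\delta(a,\alpha)=(a,\alpha)$ and $\delta(a,\alpha)=(a,\beta)$. Make these choices one after another. A choice closes a cycle only if its image under $g$ is the start of the maximal $g\delta$-path that currently ends at $(a,\alpha)$. At most one of the two choices does so, and we avoid it.
\end{proof}

Below, $P'$ stands for either $P\cup\{q\}$ or $P\cup\{q'\}$. The set $K$ is nonempty and disjoint from $P\cup[q,q']$, and it is either a single position or lies above $q'$. Let $c\in H^K$.

\begin{lemma}[Plain step]
\label{lem:plain}
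The two slabs $\Sigma(P',K)$ can be added to the region so that, in the target, the entries may be replaced by the words $\st{x,q'+1}$, where $x\in\Sigma(P')$ is a side word or has $x_K=c$.
\end{lemma}

\begin{proof}
Add the taps of Lemma~\ref{lem:taps}, and the counter on $K$ in both slabs. A cycle avoiding the slabs meets the rest of the old target. A cycle that enters a slab does so at a side word $x$, and continues to $\st{x,q'+1}$. A cycle that stays in a slab runs through all times, including $c$.
\end{proof}

To learn new letters we work in a plane $\Z_k^2$, whose \emph{rows} have fixed second coordinate. A \emph{move} shifts some rows, or some columns, cyclically by $\pm1$. We use commutators in the way familiar from permutation puzzles (see, e.g., \cite{KMS84}).

\begin{lemma}
\label{lem:row}
There is an absolute constant $C_0$ with the following property. Let $k\geq5$, let $\pi$ permute a finite set containing $\Z_k^2$, and fix a row. Then some product $\gamma$ of at most $C_0$ moves permutes only this row, and every cycle of $\pi\gamma$ that meets the row meets it in column $1$ or $3$.
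\end{lemma}

\begin{proof}
Let the row be $r$, and let $U$ be a set of columns, no two adjacent. The commutator of the unit shift of row $r$ and the unit shift of the columns in $U$ is the product, over $u\in U$, of the $3$-cycles
\[\bigl((u,r)\ (u+1,r)\ (u,r+1)\bigr).\]
The $3$-cycles for $u$, $u+1$ and $u+2$ generate the alternating group on their seven points. Hence boundedly many moves apply any one even permutation simultaneously to any family of disjoint blocks of four consecutive points of the row.

Name the points of the row by their columns, and let $\tau_i=(i\ \,i+1)$ for $0\leq i<k-1$. Choose some of the $\tau_i$ that form a tree on the cycles of $\pi$ meeting the row. Let $A$ and $B$ be the products of the chosen $\tau_i$ with even and with odd $i$. One cycle of $\pi AB$ contains the whole row. Put $\gamma=AB(1\ 3)^\epsilon$, with $\epsilon\in\{0,1\}$ chosen to make $\gamma$ even. Then $\pi\gamma$ has the required property.

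Write $A=A'\tau_0^a$ and $B=\tau_1^bB'$ with $A'$ and $B'$ even. Then $\gamma=A'\lambda B'$, where $\lambda$ is an even permutation of $\{0,\dots,4\}$ and so needs boundedly many moves. Each of $A'$ and $B'$ is a product of distinct permutations $\tau_i\tau_{i+2}$ with $i$ of one parity. These fall into two families of disjoint blocks, according to $i$ modulo $4$. So $A'$ and $B'$ also need boundedly many moves.
\end{proof}

Let $k_0=300C_0$. For $k\geq k_0$, split $[k]$ into $40C_0$ \emph{strips}, each of size at most $k/(40C_0)+1$.

\begin{lemma}[Narrowing step]
\label{lem:narrow}
Let $k\geq k_0$, and let $E$ be a pair of positions outside $P\cup K\cup[q,q']$. Suppose that all $x\in X$ have $x_K=c$, and have the second letter of $x_E$ in one fixed strip. Then the two slabs $\Sigma(P',K\cup E)$ can be added to the region so that, in the target, the entries may be replaced by the words $\st{x,q'+1}$ with $x\in\Sigma(P')$, $x_K=c$ and $x_E\in\{1,3\}^2$.
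\end{lemma}

\begin{proof}
Add the taps of Lemma~\ref{lem:taps} and the counter on $K$. Cycles avoiding the new slabs meet the rest of the old target. Lines inside a slab affect only the cycles visiting it, so we treat each slab separately.

Group the words $\st{x,q'+1}$ of the slab with $x_K=c$ into planes, in which only $x_E$ varies. Every cycle visiting the slab meets a plane, whichever lines in the directions $E$ are added. Let $\pi$ be the present first-return map to the union of the planes. After leaving a plane, a trajectory meets no tap before the end of its $k^{|K|}$th round. In each of these rounds we may add lines that shift any set of rows, or of columns, by $+1$. If the shifts have product $\gamma$, the first-return map becomes $\pi\gamma$.

By Bertrand's postulate there are two primes in $(k/20,k/5]$, one of them larger than $k/10$. Their product exceeds $k$, so one of them, $T$, is coprime to $k$. Let $\Delta$ translate every plane by $(T,T)$. We claim that we can realize $\Delta\gamma$ whenever $\gamma$ is, on each plane, a product of at most $T$ moves. Indeed, pad $\gamma$ with empty moves until it has $T$ moves in each direction. A move followed by the unit translation in its direction shifts each line by $0$, $1$ or $2$, which takes two rounds. Since a translation conjugates moves to moves, $\Delta\gamma$ is a product of $2T$ such operations. It takes $4T<k$ rounds, proving the claim.

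Every cycle of $\pi\Delta$ meets a row in the strip. A cycle that enters the slab does so in such a row, and a cycle that stays in the slab runs through all rows, as $\gcd(T,k)=1$. Apply Lemma~\ref{lem:row} in turn to each row of the strip in each plane. Each application changes only cycles meeting that row, so afterwards every cycle meets column $1$ or $3$ of some plane. Then apply the lemma, transposed, to these columns. Now every cycle meets $\{1,3\}^2$ in some plane. The number of moves per plane is at most $k/40+3C_0\leq T$.
\end{proof}

We next choose positions. Let $t=\lceil\log_2(41n^2)\rceil$. Take a set $W$ of nonnegative multiples of $10$ whose positive differences are all distinct, and which consists, in increasing order, of:
\begin{itemize}
\item the positions $0$ and $10$;
\item two \emph{zones}, each made of $t+7$ successive \emph{blocks} of $k_0^2$ successive pairs;
\item three \emph{flag pairs};
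\item three pairs $E_1,E_2,E_3$, whose union we call $C$.
\end{itemize}
As $|W|=O(\log n)$, a greedy choice gives $d:=\max W+2=O(\log^3n)$, independently of $k$. We assume $n\geq8d$. Let $I_1$ be the smallest interval containing the first zone. Let $J_2$ be the set of markers with position in $\{10,11\}\cup I_1\cup E_1$, and $J_1$ the set of all other markers.

We build two branching \emph{routes}. Route $1$ uses $J_1$, the starting pair $(10,11)$, the first zone, and the order $E_1,E_2,E_3$. Route $2$ uses $J_2$, the starting pair $(12,13)$, the second zone, and the order $E_2,E_1,E_3$. The markers of a route thus avoid its starting pair, the interval spanned by its zone, and its first pair $E_i$.

A \emph{piece} of the target is a set $\{\st{x,p}:x\in X\}$ with $X\subseteq\Sigma(P)$. To process it, we cover $X$ by at most $k_0^2$ classes, and give each class its own pair $q<q'$ from the next block of the zone. No line so far passes through $X$ in the directions from $p$ to $q'$, since the free positions of its slab are not among them. We may therefore replace the piece by the entries of all its classes. We then perform a step for each class, and each new slab contributes a new piece. A piece may always be enlarged. The steps are as follows.
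\begin{enumerate}
\item Start route $i$ with the words of $\Sigma(\{0\})$ that carry a marker in $J_i$. No line of $S_0$ passes through $\Sigma(\{0\})$ in the directions $10,\dots,13$, so by Lemma~\ref{lem:heads} the entries for the two starting pairs form a target. Perform two plain steps with one class, the first at the starting pair and the second in the zone. In both, take $(K,c)$ to be a marker in $J_i$ with position in $C$. Each resulting piece consists of the words of some $\Sigma(P)$ that carry a marker in $J_i$.
\item Repeat $t$ times: split the set of markers of each piece into halves, unless it is a singleton. For each half, perform a plain step on the words carrying one of its markers, with $(K,c)$ one of these markers. At the end each piece is defined by one marker, that is, by a condition $x_K=c$ with $|K|=1$.
\item For each of the three pairs $E$, in the order of the route, do the following. If $k\geq k_0$, divide each piece by strips and perform narrowing steps. Now, for any $k$, each piece has at most $k_0^2$ values of $x_E$. Divide it by these values and perform plain steps, where the new $K$ is the union of the pairs $E$ treated so far, and $c$ is the value of $x_K$ on the class. At the end each piece is defined by a condition $x_C=c$.
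\item Perform two plain steps with one class and $K=C$, at the first and second flag pairs.
\end{enumerate}
The set $P$ of a piece records its branch, and so determines its value $c$.

The \emph{box} $B$ is the set of words with $x_0$ low, with $x_{d+1},\dots,x_{n-1}$ high, and with a low letter in each flag pair. Let $\Gamma$ be the set of necklaces of the patterns that occur in $B$ or in the new slabs. The slabs do not depend on the choices of lines, so this definition is not circular.

\begin{lemma}
\label{lem:layout}
The new slabs and $B$ are disjoint, the words $\st{x,i}$ with $x$ in their union and $i\in\Z_n$ are distinct, and $\Gamma$ is admissible.
\end{lemma}

\begin{proof}
Identify a pattern with its zero set. Call a set \emph{standard} if it is a subset of $W$, possibly with $10$ replaced by $11$, $12$ or $13$. For standard $A$ and $A'$,
\begin{equation}
\label{eq:sidon}
|A\cap(A'+r)|\geq2\quad\Longrightarrow\quad r\equiv0\pmod n.
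\end{equation}
Indeed, if $a-b=a'-b'\neq0$, then rounding down to multiples of $10$ gives equal differences in $W$, hence equal pairs. One member of the pair is not affected by rounding, so $a=a'$ or $b=b'$.

A slab pattern is either standard with at least two elements, or consists of a standard set of at least four elements and one marker position. A box pattern contains a standard set of four elements, namely $0$ and three flags. All these standard sets contain $0$. By \eqref{eq:sidon}, no slab pattern is a nontrivial rotation of a slab or box pattern. The same holds for two box patterns, since they contain $0$ and lie in $[0,d]$.

A slab pattern determines its route: this is the route whose zone contains more of its zeros or, if neither zone contains any, whose starting pair contains one. The zeros in that starting pair and zone determine the branch. Flags enter $P$ only when the free positions are $C$, so the pattern determines its slab. No slab pattern meets all three flag pairs. This proves the first two claims.

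The members of $\Gamma$ with two zeros are exactly those with distances $10,\dots,13$. Let $Z$ be a pattern outside $\Gamma$ with $|Z|\geq2$. We must delete one element to get a primitive pattern outside $\Gamma$. If $|Z|=2$, either element will do. If $|Z|=3$, the three cyclic distances cannot all lie in $\{10,11,12,13,n/2\}$, and we keep a pair with another distance. Let $|Z|\geq4$.

Suppose that, after a rotation, $Z$ is a slab pattern with one element added. Then $Z\setminus\{0\}$ consists of a standard set $A$ and $s$ further elements, where $s\in\{1,2\}$ and $|A|>s$. The real part of its sum in \eqref{eq:roots} is at least $|A|/\sqrt2-s>0$, so it is primitive. Suppose it equals $Z'+r$ for a slab or box pattern $Z'$ with standard part $A'$. Either $A'=Z'$ or $|A'|\geq4$, and in both cases $|A\cap(A'+r)|\geq2$. Then $r\equiv0$, which is impossible as $0\in Z'$. So $Z\setminus\{0\}$ is as required.

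Otherwise no deletion gives a rotated slab pattern. At most two deletions give a rotated box pattern. To see this, note that if two elements of $Z$ are at cyclic distance more than $d$, one of them must be deleted. If there are no such elements, $Z$ lies in an arc of $d+1$ positions, and its first element must be deleted, because $Z$ is outside $\Gamma$. At most one deletion gives a non-primitive pattern. Since $|Z|\geq4$, a suitable deletion remains.
\end{proof}

\section{Joining the Cycles}
\label{sec:join}

Only the rotations of the words in $B$ are still outside the region. Apply Lemma~\ref{lem:taps} to every piece, at the third flag pair. The side words lie in $B$, so every cycle now visits $B$. This remains true when lines inside $B$ are added.

Describe $x\in B$ by its first letter $x_0$, its time $x_C$, its \emph{point} $e=x_{d-1}x_d$, the word $y$ of its other letters in positions $1,\dots,d-2$, and its tail $u=x_{d+1}\dots x_{n-1}$. The triple $(x_0,y,u)$ is its \emph{site}. Rounds now start in direction $1$. We add the following lines through words of $B$.
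\begin{enumerate}[(a)]
\item The counter on $C$.
\item In rounds starting at time $0$ with $e\in\{10,20\}$, the counter on the positions of $y$ that are not flags.
\item In rounds starting at time $0$ with $e\in\{01,02\}$, the line in the direction of the $i$th flag, $1\leq i\leq6$, provided that the other flag of its pair is low and $x_2x_3$ is the $i$th nonzero word of $[k]^2$.
\item The \emph{links} $w=z\,0^{d-2}\,b\,(k-1)\,v$, for $z\in L$, $b\in\{0,1\}$ and $v\in H^{n-d-2}$.
\end{enumerate}

For a link $w$, put $w_\sigma=\sigma w$ if $\sigma$ is low, and $w_\sigma=w\sigma$ if $\sigma$ is high. These words lie in $B$ and have time $0$. Their points are $0b$ in the first case and $b(k-1)$ in the second, so they are all distinct as $w$ and $\sigma$ vary. The link passes through $w_\sigma$ in direction $0$ or $n-1$. Its only effect is that $\st{w_\sigma,d+1}$ leads to $\st{w_{\sigma+1},1}$ instead of $\st{w_\sigma,1}$.

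Let $\Omega$ be the set of words $\st{x,1}$ with $x\in B$ at time $1$. It contains one copy of $\Z_k^2$ for each site, and we identify the site with this copy. Let $\Psi$ be the first-return map to $\Omega$. Two sites are \emph{adjacent} if $\Psi$ maps two elements of one of them into the other.

\begin{lemma}
\label{lem:sites}
Every cycle meets $\Omega$, and the graph of sites is connected.
\end{lemma}

\begin{proof}
A cycle that stays in $B$ runs through all times. Any other cycle enters $B$ on a tap, in a round starting at some time $c\in H^6$. The pattern of $y$ determines the piece, and hence $c$. So the cycle meets no further tap before a round starts at time $0$, and that round ends in $\Omega$.

Taps pass only through words of $B$ that have $e\in H^2$ and just one low letter in the third flag pair. They therefore miss all trajectories used in the rest of this proof. The points $10$ and $20$ meet no link, and by (b) they connect all sites that differ only in the non-flag letters of $y$. The words $w_\sigma$ have $x_2x_3=00$, so the trajectories using (c) meet no link either. They allow us to bump any flag whose partner is low, and so to bring every flag pair to $00$. Thus all sites with the same $(x_0,u)$ are connected.

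The two links with the same $z$ and $v$ pass through the same sites at different points, and (b) and (c) do not act on their words. They connect $(z,v\sigma)$ to $(0,(k-1)v)$ for every $\sigma\in H$. Repeating this connects every $(x_0,u)$ to $(0,(k-1)^{n-d-1})$.
\end{proof}

\begin{lemma}
\label{lem:realize}
Let $\gamma$ be a permutation of $\Omega$ that preserves every site. If $k$ is odd, assume that it is even on every site. Then lines can be added so that every cycle still meets $\Omega$, and the first-return map is $\Psi\gamma$.
\end{lemma}

\begin{proof}
We first write $\gamma$, on one site, as a product of at most $8k^3$ shifts of a single row or column by $+1$. For $b\neq0$, the commutator of shifting row $0$ by $1$ and column $0$ by $b$ is the $3$-cycle $((0,0)\ (1,0)\ (0,b))$. It costs $2k$ shifts, as does its inverse. Conjugating by a rotation of row $b$, and then if necessary of a column $a\notin\{0,1\}$, gives every $3$-cycle containing $(0,0)$ and $(1,0)$ with at most $4k$ shifts. Each of the other $k^2-2$ points can be put in place in turn with at most two such $3$-cycles. This yields all even permutations. For even $k$ a single shift is odd, and we obtain all permutations.

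Perform these shifts, one per round, in the rounds starting at times $1,\dots,8k^3$. Since $8k^3+1<k^5$, these times have last letter $0$, so the rounds meet no taps. They meet no links and no lines of type (b) or (c) either. The trajectory from $x\in\Omega$ thus merges with the old trajectory from $\gamma(x)$. Every trajectory using a new line comes from $\Omega$ within these rounds, and all other cycles are unchanged.
\end{proof}

The lemmas now combine to give the theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $k=2$ any De Bruijn sequence will do, so let $k\geq3$. All lower bounds imposed on $n$ above are independent of $k$, and they define $n_0$.

Among the permutations $\gamma$ of $\Omega$ that preserve every site, choose one for which $\Psi\gamma$ has the fewest cycles. Each site lies in one cycle, since otherwise a transposition in it would join two cycles. Adjacent sites then lie in the same cycle. By Lemma~\ref{lem:sites}, $\Psi\gamma$ is a single cycle. For even $k$, Lemma~\ref{lem:realize} completes the proof.

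Let $k$ be odd. Suppose that $\Psi$ maps two elements $a,b$ of a site $s$ into another site $s'$. Put $\tau=(a\ b)$ and $\tau'=\Psi\tau\Psi^{-1}$, which is a transposition in $s'$. Then
\[\Psi(\tau\gamma\tau')=\tau'(\Psi\gamma)\tau'\]
is again a single cycle. Replacing $\gamma$ by $\tau\gamma\tau'$ changes its parity on $s$ and $s'$ only. Working inwards from the leaves of a spanning tree of sites, we make $\gamma$ even on all sites except possibly one. If it is odd there, we compose it with a transposition in that site, which leaves two cycles.

By Lemma~\ref{lem:realize}, $\SB(k,n)$ has a cycle cover with one or two cycles. By Lemma~\ref{lem:parity}, there are two exactly when $k\equiv3\pmod4$ and $n$ is even, and then no Hamiltonian cycle exists. The digraph is strongly connected, since $n$ steps can bump any chosen letter alone. In the exceptional case some arc therefore leads from one of the two cycles to the other, and it joins them into a Hamiltonian path.
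\end{proof}

\section{Discussion}
\label{sec:discuss}

We have shown that, from some absolute order on, Li's sign condition alone decides whether a save-or-bump De Bruijn sequence exists. The head rule of \cite{Amr19} does most of the work. Applied to patterns, it controls all cycles without our having to describe any of them, and the gates make this control independent of the alphabet size.

Two questions remain. We have not computed $n_0$, and the value our proof gives is large. The orders $3\leq n<n_0$ leave no room for the reserved positions, and need another method. Also, our lines are chosen by inspecting cycles of exponential length. Thus, unlike the rule of \cite{Amr19}, ours is not shown to be efficiently computable. It would be interesting to find a save-or-bump shift rule that runs in time polynomial in $n$ and $\log k$.

\end{document}
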